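\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\confdim}{confdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\nopagebreak\hfill\rule{2mm}{2.5mm}\par\medskip}
\newcommand{\gap}{\vspace{5pt}}

\begin{document}

\title{Disjoint orbits of curves and minimal conformal dimension on the sphere}
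\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ha\"{\i}ssinsky and Pilgrim: a topologically cxc
map of the sphere which attains its Ahlfors regular conformal dimension $Q$ is conjugate
to a semihyperbolic rational map if $Q=2$, and to an obstructed Latt\`es map if $Q>2$.
When $Q>2$, two curves drawn independently from a measure dual to the $Q$-modulus almost
surely have disjoint orbits. A winding number argument in one small disk then determines
the orbifold of the map. The method also recovers the corresponding theorem of Bonk and
Kleiner for hyperbolic groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Like a hyperbolic group acting on its boundary, a topologically coarse expanding conformal
(cxc) map $f:S^2\to S^2$ determines a quasisymmetry class $\GGG(f)$ of Ahlfors regular
metrics. The infimum of their Hausdorff dimensions is the Ahlfors regular conformal
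dimension $\confdim_{AR}(f)$, a variant of an invariant due to Pansu \cite{Pa}.
It is at least $2$, the topological dimension.

When is this infimum a minimum? For a group with two-sphere boundary, Bonk and Kleiner
\cite{BK3} showed that this happens exactly when the action is conjugate to that of a
cocompact Kleinian group. Cannon's Conjecture, of which a proof has recently been announced
\cite{O}, says that this is always so. For maps there is a second possibility, and
Ha\"{\i}ssinsky and Pilgrim \cite[Thm.\,1.1]{HP2} showed that there is no third.

\begin{thm}[Rational or Latt\`es]\label{thm:main}
Let $f:S^2\to S^2$ be topologically cxc, and suppose that some metric in $\GGG(f)$ has
dimension $Q=\confdim_{AR}(f)$.
\begin{enumerate}
\item If $Q=2$, then $f$ is topologically conjugate to a semihyperbolic rational map.
\item If $Q>2$, then $f$ is topologically conjugate to an obstructed Latt\`es map, induced
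by an affine map of the torus whose linear part has real eigenvalues
$1<\lambda_1<\lambda_2$.
\end{enumerate}
The two conclusions exclude each other.
\end{thm}

The proof in \cite{HP2}, the only one we know of, shows that weak tangents of the sphere
are planes, foliates one of them, and pushes the foliation down by a branched covering.
The purpose of this paper is to give a much shorter proof. In place of the foliation it
uses a single sequence of paths.

\begin{defn}[Free sequence]
A sequence of paths $\al_k:[-1,1]\to S^2$ is {\em free} for $f$ if:
\begin{enumerate}
\item[] {\bf [Disj]} $f^m(\al_j)\cap f^n(\al_k)=\emptyset$ whenever $j\ne k$ and $m,n\ge0$;
\item[] {\bf [Arc]} the sequence is equicontinuous, and all its subsequential limits are
injective;
\item[] {\bf [Dens]} the sequence $(\al_k(0))$ accumulates at every point of some nonempty
open set.
\end{enumerate}
\end{defn}

We derive Theorem \ref{thm:main} from two statements, the first analytic and the second
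purely topological. We write $N_n(E)$ for the number of elements of the level $n$ cover
$\UUU_n$ (see \S\,\ref{sub:cxc}) which meet a set $E$.

\begin{thm}\label{thm:exist}
If $Q=\confdim_{AR}(f)$ is attained and $Q>2$, then $f$ has a free sequence $(\al_k)$
such that, for each $k$,
\begin{equation}\label{eq:count}
\liminf_{n\to\infty}\ (\deg f)^{-n/Q}N_n(\al_k)<\infty\,.
\end{equation}
\end{thm}

\begin{thm}\label{thm:orb}
If $f$ has a free sequence, then there is a function $\nu:S^2\to\{1,2\}$, equal to $2$ at
exactly four points, such that $\nu(f(x))=\deg(f,x)\,\nu(x)$ for all $x$.
\end{thm}

The rest of the introduction fixes definitions, states the three theorems we quote, and
compares the argument with earlier work.

\subsection{Topologically cxc maps}\label{sub:cxc}

Let $f:S^2\to S^2$ be an orientation-preserving branched covering with $\deg f\ge2$.
Given a finite cover $\UUU_0$ of $S^2$ by connected open sets, let $\UUU_n$ consist of the
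components of the sets $f^{-n}(U)$, $U\in\UUU_0$. Following \cite{HP1}, $f$ is
{\em topologically cxc} if $\UUU_0$ can be chosen so that:
\begin{enumerate}
\item[] {\bf [Exp]} $\max_{U\in\UUU_n}\diam U\to0$;
\item[] {\bf [Irred]} each nonempty open set is mapped onto $S^2$ by some iterate of $f$;
\item[] {\bf [Deg]} the degree of $f^k$ on $U\in\UUU_{n+k}$ is bounded independently of
$n$, $k$ and $U$.
\end{enumerate}

\subsection{Conformal gauges}

An embedding $h$ of metric spaces is {\em $\eta$-quasisymmetric}, for a homeomorphism
$\eta$ of $[0,\infty)$, if $|x-a|\le t|x-b|$ implies $|h(x)-h(a)|\le\eta(t)|h(x)-h(b)|$.
A space is {\em Ahlfors $Q$-regular} if its Hausdorff $Q$-measure $\mu$ satisfies
$\mu(B(x,r))\asymp r^Q$ for all radii up to the diameter. The following is part of the
basic theory \cite[\S\S\,3.2, 3.3, 3.5]{HP1}.

\begin{thm}[Visual metric]\label{thm:visual}
If $f$ is topologically cxc, there are an Ahlfors regular metric $d_v$ on $S^2$, with
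balls $B_v$, and constants $\Lambda\ge1$, $\te\in(0,1)$, $r_0>0$ such that:
\begin{enumerate}
\item[\rm(V1)] any two points $x,y$ lie in a continuum of diameter at most
$\Lambda d_v(x,y)$;
\item[\rm(V2)] $\diam_vU\asymp\te^n$ for $U\in\UUU_n$;
\item[\rm(V3)] $f^n(B_v(x,r\te^n))=B_v(f^n(x),r)$ for all $x$, $n$ and $r<r_0$.
\end{enumerate}
\end{thm}

The gauge $\GGG(f)$ consists of the Ahlfors regular metrics $d$ for which the identity
$(S^2,d)\to(S^2,d_v)$ is quasisymmetric. The case $Q=2$ of Theorem \ref{thm:main} was
known before \cite{HP2}; it follows from \cite[Thm.\,1.1]{BK1} and
\cite[Thm.\,4.2.11]{HP1}.

\begin{thm}[Dimension two]\label{thm:two}
A topologically cxc map $f$ is topologically conjugate to a semihyperbolic rational map if
and only if $\GGG(f)$ contains a $2$-regular metric.
\end{thm}

A {\em weak tangent} of a compact metric space $(X,d)$ is a pointed Gromov--Hausdorff limit
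of spaces $(X,R_kd,x_k)$ with $\inf R_k>0$. If $X$ is $Q$-regular, its weak tangents are
proper and $Q$-regular. The modulus $\Mod_Q\G$ of a path family is the infimum of
$\int\rho^Q\,d\mu$ over Borel functions $\rho\ge0$ which are {\em admissible}, meaning that
$\int_\g\rho\,ds\ge1$ for all rectifiable $\g\in\G$. We quote \cite[Cor.\,1.0.2]{KL} in the
form given in the introduction of \cite{BK3}.

\begin{thm}[S.\,Keith \& T.\,Laakso]\label{thm:kl}
If a compact $Q$-regular space has Ahlfors regular conformal dimension $Q>1$, then one of
its weak tangents carries a family of nonconstant paths of positive $Q$-modulus.
\end{thm}

These three theorems are also the starting point of \cite{HP2}. No result proved in that
paper is used here.

\subsection{Latt\`es maps}\label{sub:lattes}

Let $\Theta$ be the group of maps $x\mapsto\pm x+v$ of $\R^2$, $v\in\Z^2$. The quotient
$\R^2/\Theta$ is a sphere with four cone points of order two. A {\em Latt\`es map} is a
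self-map of it induced by an affine map $x\mapsto Ax+b$, with $A$ an integer matrix,
$\det A\ge2$ and $2b\in\Z^2$. A rational map with this orbifold lifts to a complex affine
map, whose two eigenvalues have the same modulus. So if $A$ has eigenvalues
$1<\lambda_1<\lambda_2$, the Latt\`es map is {\em obstructed}: it is not conjugate, nor even
Thurston equivalent, to a rational map; cf. \cite[Prop.\,9.7]{DH}.

\subsection{Outline of proofs}

A family of positive $Q$-modulus yields a random curve whose probabilities of meeting the
elements of $\UUU_n$ are uniformly small and bounded in $\ell^p$, where $p=Q/(Q-1)$.
If $Q>2$ then $p<2$, so these probabilities tend to zero in $\ell^2$. This property is
preserved by $f$, and it forces two independent curves to be disjoint. Choosing one random
curve at each scale near a density point and magnifying it gives a free sequence.

For Theorem \ref{thm:orb}, we find an open set $V$ in which the paths $\al_k$ separate each
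point $x$ from every point off a single limit arc $\ell_x$. By [Disj], the dynamics must
respect the germs of these arcs. Since an arc has two directions at an interior point,
$\deg(f^n,x)$ is at most $2$ and depends only on $f^n(x)$, for $x\in V$. This defines $\nu$.
Then $f$ lifts to a torus, and (\ref{eq:count}) separates the eigenvalues.

\gap

Several ideas are taken from \cite{HP2}: that $Q>2$ prevents typical curves from crossing,
the injective blow-ups obtained from a preimage of maximal degree, the zoom at a density
point of nearly geodesic curves, and the passage through the $(2,2,2,2)$ orbifold.
Lemma \ref{lma:dual} is an easy case of the duality of Ambrosio, Di Marino and Savar\'e
\cite{ADS}; David and Eriksson-Bique \cite{DE} use such duality to study lines in tangent
spaces. The expected overlap of two independent random curves appears, for graphs, in work
of Albin and Poggi-Corradini \cite{AP}. The linearization in \S\,\ref{sec:end} is the
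classical argument of Shub and Franks \cite{Sh,Fr}.

The simplification comes from using curves with disjoint orbits instead of non-crossing
thick curves, and from working in one disk, by means of Lemma \ref{lma:sep}. As a result we
do not need the planarity of weak tangents or their branched maps to the sphere,
combinatorial moduli and their comparison with analytic moduli, Tyson's theorem, the
construction of a foliation, or the geometry of negatively curved homogeneous manifolds.

\subsection{Outline of the paper}

Section 2 constructs charts from a weak tangent to the sphere. Theorem \ref{thm:exist} is
proved in section 3, Theorem \ref{thm:orb} in section 4, and Theorem \ref{thm:main} in
section 5. The appendix, which is not needed for Theorem \ref{thm:main}, treats groups.

\subsection{Notation and conventions}

The map $f$ is always topologically cxc, and $\deg(f,x)$ is its local degree at $x$. Balls
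are open, and $cB(x,r)=B(x,cr)$. A path and its image are denoted by the same letter. The
symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative
constants.

\section{Charts on weak tangents}

In this section $X=(S^2,d)$ with $d\in\GGG(f)$, and $T$ is a weak tangent of $X$. A
{\em chart} is a pair $(B,h)$ consisting of a ball $B\subset T$ and a quasisymmetric
embedding $h:4B\to(S^2,d_v)$. We show that there are uniform charts near every point and at
every small scale.

\begin{prop}\label{prop:chart}
There are a ball $D\subset(S^2,d_v)$, constants $C,r_1>0$ and homeomorphisms $\om_\pm$ of
$[0,\infty)$ such that, for all $y\in T$ and $0<r<r_1$, there is a chart $(B,h)$ with
$B=B(z,r)$, $|z-y|\le Cr$, $h(B)\supset D$, and
\begin{equation}\label{eq:chart}
\om_-(|a-b|/r)\le d_v(h(a),h(b))\le\om_+(|a-b|/r)\qquad(a,b\in4B).
\end{equation}
\end{prop}

We first record three properties of the visual metric.

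\begin{lemma}\label{lma:visual}
\begin{enumerate}
\item For each $C>0$, $N_n(B_v(x,C\te^n))$ is bounded independently of $x$ and $n$.
\item There is a ball $B_v(\xi,R)$ such that, for all $n$ and $z\in f^{-n}(\xi)$, the map
$f^n$ is a similarity from $B_v(z,R\te^n)$ onto $B_v(\xi,R)$.
\item $d_v(x,f^{-n}(\xi))\lesssim\te^n$ for all $x$ and $n$.
\end{enumerate}
\end{lemma}

\pf By (V1) and (V3), if $\Lambda r<r_0$ and $W\supset B_v(f^n(x),\Lambda r)$, then
\begin{equation}\label{eq:comp}
B_v(x,r\te^n)\ \mbox{ lies in a single component of }f^{-n}(W)\,.
\end{equation}
Each $U\in\UUU_n$ maps onto an element of $\UUU_0$, so by (\ref{eq:comp}) it contains a
ball of radius $\asymp\te^n$. No point lies in more than $\#\UUU_0$ elements of $\UUU_n$.
Now (V2) and a volume count give 1.

By [Deg], we may choose $k$ and $W\in\UUU_k$ maximizing the degree of $f^k|_W$. Degrees
multiply, so $f^n$ is injective on every component of $f^{-n}(W)$. Take
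$B_v(\xi,3\Lambda R)\subset W$ with $3\Lambda R<r_0$. By (\ref{eq:comp}), $f^n$ is injective
on $B_v(z,3R\te^n)$. Hence, for $a,b\in B_v(z,R\te^n)$ and $r\le2R$, (V3) shows that
$d_v(a,b)<r\te^n$ if and only if $d_v(f^n(a),f^n(b))<r$. This gives 2.

By [Irred], some $f^{n_0}$ maps every element of $\UUU_0$ onto $S^2$. For $n\ge n_0$, every
element of $\UUU_{n-n_0}$ therefore meets $f^{-n}(\xi)$, and 3 follows.\qed

\pf (Prop.\,\ref{prop:chart}) We first work in $X$, with $h$ defined on $5B$ and
$h(\frac12B)\supset D$. Given $y\in X$ and $s<\frac12\diam X$, pick $y'$ with $d(y,y')=s$.
Choose $n$ so that $\te^n$ is comparable to a small fixed multiple of $d_v(y,y')$. If the
multiple is small enough, Lemma \ref{lma:visual}(3) and quasisymmetry provide
$z\in f^{-n}(\xi)$ whose distance from $y$ is at most half that of $y'$, in both metrics.
Thus $d(z,y')\asymp s$ and $d_v(z,y')\asymp\te^n$. Quasisymmetry at $z$, with $y'$ as
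reference point, gives $c>0$ and then $R'\in(0,R)$, both independent of $y$ and $s$, such
that $B=B_d(z,cs)$ satisfies
$$B_v(z,R'\te^n)\subset\tfrac12B\subset5B\subset B_v(z,R\te^n)\,.$$
Take $r=cs$, $D=B_v(\xi,R')$ and $h=f^n|_{5B}$. By Lemma \ref{lma:visual}(2), these maps are
uniformly quasisymmetric and $h(\frac12B)\supset D$. Since $\diam5B\asymp r$ and
$\diam_vh(5B)\asymp1$, they satisfy (\ref{eq:chart}) on $5B$ \cite[Prop.\,10.8]{He}.

Now let $T=\lim(X,R_kd,x_k)$ and $y\in T$. Apply the above in $(X,R_kd)$, at points
$y_k\to y$ and with a fixed small radius $r$. Along a subsequence, the centers converge to
some $z\in T$ and, by the Arzel\`a--Ascoli theorem, the maps converge on $B(z,4r)$ to a map
$h$ obeying the same estimates. The preimages of any point of $D$ subconverge to a point
within distance $r/2$ of $z$, so $h(B(z,r))\supset D$.\qed

\section{Random curves}\label{sec:random}

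In this section we prove Theorem \ref{thm:exist}. We assume that $X=(S^2,d)$ attains
$Q=\confdim_{AR}(f)>2$, we let $T$ be the weak tangent given by Theorem \ref{thm:kl}, with
Hausdorff measure $\mu$, and we set $p=Q/(Q-1)<2$.

\subsection{Duality}

\begin{lemma}\label{lma:dual}
There are $L\ge1$, a compact family $\G$ of $L$-Lipschitz paths $[0,1]\to T$ of diameter at
least $1/L$, and a probability measure $\PP$ on $\G$, such that the law of $\g(t)$ under
$\PP\otimes dt$ has a density $g\in L^p(\mu)$.
\end{lemma}

\pf Modulus is countably subadditive. So for some $L$ and some closed ball $Z$, the family
$\G_0$ of constant speed paths $[0,1]\to Z$ with length at most $L$ and diameter at least
$1/L$ has modulus $m>0$. Let $\G$ be its closure, and let $M=Lm^{-1/Q}$. For $\rho\in C(Z)$,
\begin{equation}\label{eq:adm}
a:=\inf_{\g\in\G_0}\int_0^1|\rho(\g(t))|\,dt\ \le\ M\|\rho\|_{L^Q(Z)}\,,
\end{equation}
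because if $a>0$, then $L|\rho|/a$, extended by zero, is admissible for $\G_0$.

As $\PP$ ranges over the probability measures on $\G$, the laws of $\g(t)$ form a convex
weak-$*$ compact subset of $C(Z)^*$. So do the measures $g\mu$ with $\|g\|_{L^p(Z)}\le M$.
If these two sets were disjoint, the Hahn--Banach theorem would give $\rho\in C(Z)$ with
$\min_{\g\in\G}\int_0^1\rho(\g(t))\,dt>M\|\rho\|_{L^Q(Z)}$, contradicting
(\ref{eq:adm}).\qed

\subsection{Disjointness of orbits}

The {\em trace} of $\g\in\G$ in a chart $(B,h)$ is the set $K=h(\g\cap3B)\subset S^2$.

\begin{lemma}\label{lma:hit}
Fix a chart and put $q(U)=\PP(K\cap U\ne\emptyset)$. Then
$$\sup_n\sum_{U\in\UUU_n}q(U)^p<\infty\qquad\mbox{and}\qquad
\lim_{n\to\infty}\sum_{U\in\UUU_n}q(U)^2=0\,.$$
\end{lemma}

\pf A path of $\G$ which meets a ball $B'$ of radius $s\le1$ spends time at least $s/L$ in
$2B'$. As $\mu(2B')^{1/Q}\lesssim s$, H\"older's inequality gives
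\begin{equation}\label{eq:hit}
\PP(\g\cap B'\ne\emptyset)\le\frac Ls\int_{2B'}g\,d\mu
\lesssim\Big(\int_{2B'}g^p\,d\mu\Big)^{1/p}.
\end{equation}
For each $U\in\UUU_n$ such that the open set $E_U=3B\cap h^{-1}(U)$ is nonempty, pick
$x_U\in E_U$ and let $B_U=B(x_U,2\diam E_U)$. Since $h^{-1}$ is uniformly continuous, the
radii tend to zero uniformly as $n\to\infty$. So $2B_U\subset4B$ for large $n$, and
$\max_{U\in\UUU_n}q(U)\to0$ by (\ref{eq:hit}).

Some point of $E_U$ is at distance at least $\frac13\diam E_U$ from $x_U$. Hence, if $h$ is
$\eta$-quasisymmetric and $w\in2B_U$, then
$d_v(h(w),h(x_U))\le\eta(12)\diam_vU\lesssim\te^n$. By Lemma \ref{lma:visual}(1), the balls
$2B_U$, $U\in\UUU_n$, thus have bounded overlap. Summing the $p$-th powers of (\ref{eq:hit})
gives $\sum q(U)^p\lesssim\int g^p\,d\mu$ for large $n$. Finally,
$\sum q(U)^2\le\max q(U)^{2-p}\sum q(U)^p\to0$.\qed

\begin{cor}\label{cor:disj}
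Let $\g,\g'$ be independent random paths whose laws are absolutely continuous with respect
to $\PP$. Let $K$ and $K'$ be their respective traces in two given charts. Then, almost
surely,
\begin{enumerate}
\item $f^m(K)\cap f^{m'}(K')=\emptyset$ for all $m,m'\ge0$;
\item $\liminf_n(\deg f)^{-n/Q}N_n(K)<\infty$.
\end{enumerate}
\end{cor}

\pf We may assume that both laws are $\PP$. For a random set $Y$, put
$S_n(Y)=\sum_{U\in\UUU_n}\PP(Y\cap U\ne\emptyset)^2$. If $U\in\UUU_n$, then $f^{-m}(U)$ is
the union of at most $(\deg f)^m$ elements of $\UUU_{n+m}$, each mapping onto $U$. By the
Cauchy--Schwarz inequality and Lemma \ref{lma:hit},
$$S_n(f^m(K))\le(\deg f)^m\,S_{n+m}(K)\longrightarrow0\qquad(n\to\infty),$$
and likewise for $K'$. If $f^m(K)$ and $f^{m'}(K')$ intersect, then some $U\in\UUU_n$ meets
both. By independence, the latter event has probability at most
$S_n(f^m(K))^{1/2}S_n(f^{m'}(K'))^{1/2}$, which tends to zero. This proves 1.

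By H\"older's inequality, the expectation of $N_n(K)$ is
$\sum q(U)\lesssim(\#\UUU_n)^{1/Q}\lesssim(\deg f)^{n/Q}$. Fatou's lemma gives 2.\qed

\subsection{Zooming in at a density point}

We use the metric differentiability of Lipschitz paths \cite{Ki}: for $\g\in\G$ and almost
every $t$,
$$|\g(t+a)-\g(t+b)|=v(t)|a-b|+o(|a|+|b|)\qquad(a,b\to0),$$
where $\int_0^1v\,dt$ is the length of $\g$. This length is at least $1/L$, so $v\ge1/L$ on
a set of positive measure.

\gap

\pf (Thm.\,\ref{thm:exist}) For $\g\in\G$ and $1/k\le t\le1-1/k$, put
$$e_k(\g,t)=\max_{a,b\in[-1,1]}
\Big(\frac{|a-b|}{L}-k\,\big|\g(t+a/k)-\g(t+b/k)\big|\Big)\ \ge0\,,$$
and put $e_k(\g,t)=1$ for other $t$. By the above and Fubini's theorem, the Borel functions
$e_k$ tend to zero on a set of positive $\PP\otimes dt$ measure. By Egorov's theorem they do
so uniformly on a set $S$ of positive measure. Push the restriction of $\PP\otimes dt$ to
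$S$ forward by $(\g,t)\mapsto\g(t)$, and let $E$ be the support of the resulting measure.
By Lemma \ref{lma:dual}, $\mu(E)>0$, so $E$ has a Lebesgue density point $y$.

From now on $k$ is large. Let $(B_k,h_k)$ be the chart of Proposition \ref{prop:chart} for
the point $y$ and the radius $r_k=L/k$. Choose $u_k\in B_k$ so that the sequence
$(h_k(u_k))$ accumulates at every point of $D$. As $|u_k-y|\lesssim r_k$, $y$ is a density
point, and $\mu$ is regular, we have $\dist(u_k,E)=o(r_k)$. So there are $\ep_k\to0$ such
that
$$\{(\g,t)\in S:\ |\g(t)-u_k|<\ep_kr_k\}$$
has positive measure. Draw $(\g_k,t_k)$ from $\PP\otimes dt$ conditioned on this set,
independently for different $k$, and define
$$\al_k(a)=h_k\big(\g_k(t_k+a/k)\big),\qquad a\in[-1,1]\,.$$
The argument of $h_k$ lies in $3B_k$, so $\al_k$ is contained in the trace of $\g_k$ in
$(B_k,h_k)$. By Corollary \ref{cor:disj}, [Disj] and (\ref{eq:count}) hold almost surely.
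Next,
$$\frac{|a-b|}{L^2}-o(1)\ \le\ \frac{|\g_k(t_k+a/k)-\g_k(t_k+b/k)|}{r_k}\ \le\ |a-b|\,,$$
which together with (\ref{eq:chart}) gives [Arc]. Lastly,
$d_v(\al_k(0),h_k(u_k))\le\om_+(\ep_k)\to0$ gives [Dens].\qed

\section{Free sequences}

In this section we prove Theorem \ref{thm:orb}. We fix a free sequence $(\al_k)$, and call
its subsequential limits {\em limit arcs}. Of the three cxc axioms, only [Irred] is used.

\subsection{Separation}

\begin{lemma}\label{lma:sep}
There are a nonempty open set $V$ and, for each $x\in V$, a limit arc $\ell_x$ with
$\ell_x(0)=x$, with the following property. If $y\in V\setminus\ell_x$, then $x$ and $y$ lie
in different components of $V\setminus\al_i$ for some $i$.
\end{lemma}

\pf We first arrange that the paths cross a square from left to right. By [Arc] and
compactness, for each $\tau>0$ there is $\de(\tau)>0$ such that, for all large $k$,
\begin{equation}\label{eq:inj}
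|s-t|\ge\tau\quad\Longrightarrow\quad|\al_k(s)-\al_k(t)|\ge\de(\tau)\,.
\end{equation}
Inside the open set of [Dens], take a closed topological disk $\Omega$ of diameter less
than $\de(1)$ and a nonempty open set $V_0$ with closure in the interior of $\Omega$. Keep
only the large $k$ with $\al_k(0)\in V_0$. Then $\al_k(\pm1)\notin\Omega$, so there are
$s_k<0<t_k$ such that $\beta_k=\al_k|_{[s_k,t_k]}$ lies in $\Omega$ and meets
$\partial\Omega$ exactly at its endpoints. By equicontinuity, $t_k-s_k$ is bounded below.
By (\ref{eq:inj}), so is the distance between the endpoints of $\beta_k$, for large $k$.

Cut $\partial\Omega$ into finitely many closed arcs, so short that the endpoints of each
$\beta_k$ lie in two disjoint ones, and sort the indices $k$ by this ordered pair of arcs.
The accumulation sets of $(\al_k(0))$ along the finitely many classes are closed and cover
$V_0$. So one of them contains a nonempty open set $V\subset V_0$. Keep only that class, and
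identify $\Omega$ with $[0,1]^2\subset\R^2$ so that each $\beta_k$ runs from a point
$(0,a_k)$ to a point $(1,b_k)$. For $x\in V$, let $\ell_x$ be any limit of the remaining
paths with $\ell_x(0)=x$.

Close up $\beta_k$ outside the square by the polygonal path
$$(1,b_k),\ (2,b_k),\ (2,-1),\ (-1,-1),\ (-1,a_k),\ (0,a_k)\,.$$
Let $w_k:\Omega\setminus\beta_k\to\Z/2$ be the winding number of this loop modulo $2$. It is
locally constant. At $(0,a)$ it equals $1$ if $a<a_k$ and $0$ if $a>a_k$. The $\beta_k$ are
connected and pairwise disjoint, so for $j\ne k$ the function $w_k$ is constant on
$\beta_j$, and
\begin{equation}\label{eq:anti}
w_k(\beta_j)+w_j(\beta_k)=1\,.
\end{equation}

Now let $x\in V$ and $y\in V\setminus\ell_x$. Let $J_x$ and $J_y$ be infinite sets of
indices along which the paths converge to $\ell_x$ and $\ell_y$. Take an open disk
$N\subset V$ about $y$ whose closure misses $\ell_x$. After thinning $J_x$, there is
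$\ep\in\Z/2$ such that
$$w_j\equiv\ep\ \mbox{ on }N\qquad(j\in J_x)\,.$$
After thinning $J_y$, the parameters $s_k,t_k$ converge along $J_y$, so the loops converge
uniformly to a Jordan curve through $y$. Both complementary components of this curve have
$y$ in their boundary. Hence its winding number is $\ep+1$ on some closed disk
$N'\subset N$, and
$$w_k\equiv\ep+1\ \mbox{ on }N'\qquad(k\in J_y\mbox{ large})\,.$$
Infinitely many $\beta_i$ meet $N'$; choose one for which $\al_i$ contains neither $x$ nor
$y$. By (\ref{eq:anti}), $w_i(\al_j(0))=\ep+1$ for $j\in J_x$, and $w_i(\al_k(0))=\ep$ for
large $k\in J_y$. In the limit, $w_i(x)\ne w_i(y)$.\qed

\subsection{Local degrees}

\begin{lemma}\label{lma:deg}
If $x,y\in V$ and $f^m(x)=f^n(y)$, then $\deg(f^m,x)=\deg(f^n,y)\le2$.
\end{lemma}

\pf Let $z$ be the common image and $a,b$ the two local degrees. There are disk
neighborhoods $\Delta_x,\Delta_y\subset V$ and $\Delta$ of $x$, $y$ and $z$ such that
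$\varphi=f^m:\Delta_x\to\Delta$ and $\psi=f^n:\Delta_y\to\Delta$ are given, in coordinates
centered at these points, by $\zeta\mapsto\zeta^a$ and $\zeta\mapsto\zeta^b$. Choose
$I=[-\ep,\ep]$ with $\ell_x(I)\subset\Delta_x$. We claim that
\begin{equation}\label{eq:inv}
\psi^{-1}\big(\varphi(\ell_x(I))\big)\subset\ell_y\,.
\end{equation}
Suppose instead that $\psi(y')=\varphi(\ell_x(t))$ with $t\in I$ and $y'\notin\ell_y$. By
Lemma \ref{lma:sep}, $y$ and $y'$ lie in different components of the open set
$V\setminus\al_i$ for some $i$. Let $\al_j\to\ell_x$ along a subsequence. For large $j$, the
path $\varphi\circ\al_j|_I$ is defined, and it avoids $z$ by [Disj]. Since $\psi$ is open,
we may lift it under $\psi$ to a path $c_j$ in such a way that $c_j(t)\to y'$. Since
$\psi^{-1}(z)=\{y\}$, we also have $c_j(0)\to y$. So $c_j$ meets $\al_i$ for all large $j$.
Then $f^m(\al_j)$ meets $f^n(\al_i)$, contrary to [Disj]. This proves (\ref{eq:inv}).

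Let $\sigma$ be the rotation of $\Delta_x$ by $2\pi/a$. Applying (\ref{eq:inv}) with $(x,m)$
in place of $(y,n)$ gives $\sigma(\ell_x(I))\subset\ell_x$. So
$\ell_x^{-1}\circ\sigma\circ\ell_x$ is a germ of homeomorphism of $(\R,0)$ of finite order.
Its square is increasing and of finite order, hence is the identity. Thus the rotation
$\sigma^2$ fixes a point other than $x$, and $a\le2$. Likewise $b\le2$.

If $a=1$, then $\varphi(\ell_x(I))$ is an arc with $z$ as an interior point. Its preimage
under $\psi$ is a star with $2b$ arms, which by (\ref{eq:inv}) lies in an arc; so $b=1$.
By symmetry, $b=1$ implies $a=1$. Hence $a=b$.\qed

\pf (Thm.\,\ref{thm:orb}) By [Irred], $f^N(V)=S^2$ for some $N$. By Lemma \ref{lma:deg}, the
formula
$$\nu(f^n(x))=\deg(f^n,x)\qquad(x\in V,\ n\ge0)$$
defines a function $\nu:S^2\to\{1,2\}$. Local degrees multiply, so
$\nu(f(z))=\deg(f,z)\,\nu(z)$ for all $z$. The set $P=\{\nu=2\}$ consists of critical values
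of $f^N$, so it is finite. The functional equation shows that all branch points of $f$ are
simple, and that $f^{-1}(P)$ is the disjoint union of $P$ and the set of branch points. By
the Riemann--Hurwitz formula there are $2\deg f-2$ branch points. Counting the preimages of
$P$ with multiplicity,
$$\deg f\cdot\#P=\#P+2\,(2\deg f-2)\,,$$
so $\#P=4$.\qed

\section{Latt\`es or rational}\label{sec:end}

We now prove Theorem \ref{thm:main}. The case $Q=2$ is Theorem \ref{thm:two}, and the two
conclusions exclude each other by \S\,\ref{sub:lattes}. So let $Q>2$, and let $(\al_k)$ and
$\nu$ be given by Theorems \ref{thm:exist} and \ref{thm:orb}.

\gap

\noindent{\bf Lifting.} Identify the orbifold $(S^2,\nu)$ with $\R^2/\Theta$, and let
$\pi:\R^2\to S^2$ be the projection. The equation for $\nu$ says that $f\circ\pi$, like
$\pi$, is a universal covering of this orbifold. Hence $\pi\circ F=f\circ\pi$ for some
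homeomorphism $F$ of $\R^2$, and $F\Theta F^{-1}\subset\Theta$. The nontrivial translations
are the elements of infinite order in $\Theta$, so there is an integer matrix $A$ with
$$F(x+v)=F(x)+Av\qquad(v\in\Z^2)\,.$$
The induced map of $\R^2/\Z^2$ has the same degree as $f$, so $\det A=\deg f$.

\gap

\noindent{\bf Linearization.} Let $\de_n$ be the supremum of the Euclidean diameters of the
components of $\pi^{-1}(U)$, $U\in\UUU_n$. By [Exp], $\de_n\to0$. A segment of length $l$
can be cut into $O(1+l)$ pieces, each projecting into an element of $\UUU_0$. The image of
such a piece under $F^{-n}$ has diameter at most $\de_n$. Therefore, uniformly in $n$, $x$
and $y$,
\begin{equation}\label{eq:exp}
|x-y|\lesssim\de_n\big(1+|F^n(x)-F^n(y)|\big)\,.
\end{equation}
Taking $y=x+kv$ with $v\in\Z^2$ and letting $k\to\infty$ gives $|v|\lesssim\de_n|A^nv|$.
So $\|A^{-n}\|\to0$, and the eigenvalues of $A$ satisfy $1<|\lambda_1|\le|\lambda_2|$.

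As $F-A$ is periodic, hence bounded, the maps $A^{-n}F^n$ converge uniformly to a map $H$
with $H\circ F=A\circ H$ and $H-{\rm id}$ periodic. If $H(x)=H(y)$, then $|F^n(x)-F^n(y)|$
is bounded, and $x=y$ by (\ref{eq:exp}). Being injective and proper, $H$ is a homeomorphism
of $\R^2$. Conjugation by $F^n$ takes $x\mapsto-x$ to an involution in $\Theta$, so
$F^n(x)+F^n(-x)$ is independent of $x$; hence so is $H(x)+H(-x)$. Thus $H-H(0)$ commutes
with $\Theta$, and it conjugates $F$ to an affine map. We may therefore assume that
$F(x)=Ax+b$, so that $f$ is a Latt\`es map.

\gap

\noindent{\bf Eigenvalues.} Now $\de_{n+m}\le\|A^{-n}\|\,\de_m$, and $\de_m<\infty$ for
large $m$. So in the flat metric of $\R^2/\Theta$, the elements of $\UUU_n$ have diameter
$\lesssim\|A^{-n}\|$. Fix $k$ with $\al_k$ nonconstant. Since $\al_k$ is connected,
$N_n(\al_k)\gtrsim\|A^{-n}\|^{-1}$. Comparing with (\ref{eq:count}) and taking $n$-th roots,
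we find
$$|\lambda_1|\le(\deg f)^{1/Q}<(\deg f)^{1/2}=|\lambda_1\lambda_2|^{1/2}\,.$$
Hence $|\lambda_1|<|\lambda_2|$, so the eigenvalues are real. They have the same sign
because $\det A>0$. As $-F$ induces the same map as $F$, we may take
$1<\lambda_1<\lambda_2$. By \S\,\ref{sub:lattes}, $f$ is obstructed. This proves
Theorem \ref{thm:main}.\qed

When $Q>2$, the lines parallel to an eigenvector of $A$ descend to an invariant foliation
with four singularities. So for maps, the alternative ``conformal or foliated'' of
\cite[Thm.\,1.2]{HP2} follows as well.

\appendix

\section{Hyperbolic groups with two-sphere boundary}

Free sequences also give the group case of that alternative, which is the main theorem of
\cite{BK3}.

\begin{thm}[M.\,Bonk \& B.\,Kleiner]
Let $G$ be a hyperbolic group with boundary $S^2$, and suppose that $X=(S^2,d)$ attains its
Ahlfors regular conformal dimension $Q$. Then $Q=2$, and the action of $G$ is conjugate to
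that of a cocompact Kleinian group.
\end{thm}

We use the following standard facts; see \cite[\S\,8.2]{Gr} and \cite[\S\,2]{BK3}. The
action on $X$ is minimal and uniformly quasi-M\"obius, and it moves any triple of distinct
points to a uniformly separated one. An element $g$ of infinite order has fixed points
$g^-\ne g^+$, with $g^n\to g^+$ locally uniformly off $g^-$. The pairs $(g^-,g^+)$ are dense
in $S^2\times S^2$.

\gap

\pf The conjugacy follows from $Q=2$ by \cite[Thm.\,1.1]{BK2}. Suppose that $Q>2$. Set
$d_v=d$ and $\te=1/2$, and let $\UUU_n$ consist of the balls of radius $2^{-n}$ about a
maximal $2^{-n}$-separated set. Then (V2) and Lemma \ref{lma:visual}(1) hold.

Given a small ball $B=B(y,r)$ in $X$, take $y_1,y_2$ at distances $r$ and $10r$ from $y$,
and $h\in G$ moving $(y,y_1,y_2)$ to a uniformly separated triple. The cross-ratio
$$\frac{d(x,y)\,d(y_1,y_2)}{d(x,y_2)\,d(y_1,y)}$$
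is bounded above for $x\in5B$ and below for $x\notin\frac12B$. The first bound keeps $h(5B)$
at a definite distance from $h(y_2)$, so $h|_{5B}$ is uniformly quasisymmetric. The second
shows that $h(\frac12B)$ contains a ball of definite radius. By minimality, after composing
$h$ with one of finitely many elements of $G$, it contains a fixed ball $D$. Passing to the
limit as before gives Proposition \ref{prop:chart}. If $(B,h)$ is a chart, so is
$(B,g\circ h)$ for each $g\in G$. Hence \S\,\ref{sec:random}, with
Corollary \ref{cor:disj}(1) applied to these charts and $m=m'=0$, yields paths $\al_k$ which
satisfy [Arc] and [Dens] and have pairwise disjoint $G$-orbits. Let $V$ and $\ell_x$ be as
in Lemma \ref{lma:sep}.

Choose $g$ with $x=g^-\in V$. The proof of (\ref{eq:inv}), with $\varphi=g^{-1}$ and
$\psi={\rm id}$, shows that $g^{-1}$ preserves the germ of $\ell_x$ at $x$. After squaring
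$g$, it preserves the orientation of this germ. Let $\sigma=\ell_x(I)$, where
$I=[-\ep,\ep]$ is small. Since $g^{-n}(\sigma)$ shrinks to $x$, the map $g^{-1}$ takes each
half of $\sigma$ properly into itself. So the arcs $g^n(\sigma)$ increase, and the pieces
added at either end converge to $g^+$. Thus $J=\{g^+\}\cup\bigcup_{n\ge0}g^n(\sigma)$ is a
Jordan curve.

Choose $h\in G$ with $h^-\in V$ and with $h^\pm$ in different components of
$S^2\setminus J$. For some large $m$, the arc $h^m(\ell_{h^-})$ meets both components. So do
infinitely many of the disjoint paths $h^m(\al_i)$; let $c$ be one which avoids $g^+$. Take
an open disk $N$ about $g^+$ missing $c$, and $n$ such that $N$ contains the closure of
$J\setminus g^n(\sigma)$. As $\al_j\to\ell_x$, the paths $g^n\circ\al_j|_I$ can be closed up
inside $N$ to loops converging uniformly to $J$. By the stability of winding numbers, these
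loops eventually separate two points of $c$. Hence $g^n(\al_j)$ meets $c=h^m(\al_i)$ for
infinitely many $j$, a contradiction.\qed

\end{document}
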